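# Slow reactions suffice: an elementary proof that adding reversible reactions preserves oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji proved that a chemical reaction network keeps a nondegenerate, or linearly stable, periodic orbit when reversible reactions involving new species are added, provided a rank condition holds. The known proofs make the added reactions fast and rely on Fenichel's geometric singular perturbation theory. We make them slow instead. The theorem then follows from the implicit function theorem, applied to a return map, and the positive definiteness of a Gram matrix. The original kinetics need only be $C^1$.

## 1. The theorem

A vector is *positive* if all its entries are. We write $x^a=\prod_j x_j^{a_j}$, $|b|=\sum_j b_j$ and $\mathbf 1=(1,\dots,1)^{\mathsf T}$.

Consider a reaction network on species $X_1,\dots,X_n$ with stoichiometric matrix $\Gamma$. Its concentrations obey

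$$
\dot x=f(x):=\Gamma v(x), \tag{1}
$$

where the rate vector $v$ is an arbitrary $C^1$ function on the positive orthant. Add new species $Y_1,\dots,Y_N$ and $m\ge1$ reversible reactions

$$
a_i\cdot X+b_i\cdot Y\;\rightleftharpoons\;a_i'\cdot X+b_i'\cdot Y\qquad(i=1,\dots,m),
$$

where $a_i,a_i',b_i,b_i'$ are nonnegative integer vectors. Give these reactions mass action kinetics with rate constants $k_i,k_i'>0$. Let $\alpha$ and $\beta$ be the matrices with columns $a_i'-a_i$ and $b_i'-b_i$ respectively. The enlarged network obeys

$$
\dot x=f(x)+\alpha q(x,y),\qquad \dot y=\beta q(x,y),\qquad
q_i=k_i\,x^{a_i}y^{b_i}-k_i'\,x^{a_i'}y^{b_i'}, \tag{2}
$$

and has stoichiometric matrix

$$
\Gamma'=\begin{pmatrix}\Gamma&\alpha\\0&\beta\end{pmatrix}.
$$

Solutions of (1) stay in cosets of $\operatorname{im}\Gamma$, and solutions of (2) stay in cosets of $\operatorname{im}\Gamma'$. Periodic orbits are always nonconstant. A periodic orbit in a coset of dimension $d$ has $d-1$ nontrivial Floquet multipliers relative to that coset, counted with multiplicity. We call these its *multipliers*. As in [1], the orbit is *nondegenerate* if none of them lies on the unit circle, and *linearly stable* if all lie inside it.

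**Theorem.** *Suppose that $\beta$ has rank $m$ and that (1) has a nondegenerate (respectively, linearly stable) positive periodic orbit. Then, for suitable $k_i,k_i'>0$, so does (2).*

*More precisely, let $p(t)$ be the given periodic solution and $T$ its least period. Put*

$$
c_i=\Big(\int_0^T p(t)^{a_i}\,dt\Big)^{-1},\qquad
c_i'=\Big(\int_0^T p(t)^{a_i'}\,dt\Big)^{-1}, \tag{3}
$$

$$
k_i=\delta\,\varepsilon^{1-|b_i|}\,c_i,\qquad
k_i'=\delta\,\varepsilon^{1-|b_i'|}\,c_i'. \tag{4}
$$

*If first $\delta>0$ and then $\varepsilon>0$ are chosen small enough, (2) has a nondegenerate positive periodic orbit with the same number of multipliers outside the unit circle as $p$.*

For $C^2$ kinetics, the first paragraph is Theorem 1 of Banaji [1].

## 2. Earlier proofs, and what is new

The analogous result for equilibria is due to Banaji and Pantea [5, Theorem 5]. The result for periodic orbits was conjectured in [2] and proved in [1].

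The proof in [1] makes the added reactions fast. It splits the new species into two groups and eliminates one group. It then constructs a manifold on which the added reactions are at equilibrium, and proves by uniform estimates that this manifold is positive and normally attracting. It continues the periodic orbit to the reduced flow on the manifold. Finally it applies Fenichel's singular perturbation theorems [6, Theorems 13.1 and 13.2].

Banaji, Boros and Hofbauer [4] later treated the same enlargement in a streamlined framework, with one small parameter and an explicit critical manifold. Their theorem concerns bifurcations of equilibria, but their framework, combined with [6], is the shortest earlier route to the theorem that I know. Some special cases also follow from Banaji's theorem on splitting reactions [3]. Both routes still rest on singular perturbation theory.

**What is new here is a proof with no singular limit.** In (4), the parameter $\varepsilon$ is the concentration scale of the new species, and $\delta$ is their turnover rate. Being dilute, the new species barely disturb the oscillation. Being slow, they respond mainly to its time average. The rescaled vector field is $C^1$ through $\varepsilon=\delta=0$, and the added directions are governed by the constant matrix $-\beta^{\mathsf T}\beta$. No critical manifold, slow manifold or normal hyperbolicity estimate is needed, and the new species are not split into groups. As a by-product, $C^1$ kinetics suffice.

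Two ingredients are borrowed. Keeping new species at low concentration, and subtracting their contribution from $x$, come from [1, 5]. Dividing the displacement of a slow variable by the small parameter is the classical device of first-order averaging; see [8]. No theorem from these sources is used.

Besides the implicit function theorem and continuity of eigenvalues, we use only the following textbook facts [9, Chapters 2, 6 and 12]. Neither assumes any hyperbolicity.

- If a vector field is $C^1$ in state and parameters, its solutions are $C^1$ in time, initial point and parameters. Hence, given a periodic orbit at one parameter value and a small transverse section, the return time and return map are defined and $C^1$ for nearby points and parameters.
- A fixed point of the return map lies on a periodic orbit. The multipliers of that orbit are the eigenvalues of the derivative of the return map at the fixed point.

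## 3. Proof of the theorem

### Step 1. Coordinates

Let $p_0=p(0)$ and $L=p_0+\operatorname{im}\Gamma$. For $\varepsilon>0$ put

$$
x=z+\varepsilon\alpha s,\qquad y=\varepsilon(\mathbf 1+\beta s),\qquad (z,s)\in L\times\mathbb R^m .
$$

This affine map is onto the coset $(p_0,\varepsilon\mathbf 1)+\operatorname{im}\Gamma'$. It is injective because $\beta$ has rank $m$. So $(z,s)$ are coordinates on that coset, and we may compute multipliers in them.

By (4) we have $q(x,y)=\varepsilon\delta\,g(x,s)$, where

$$
g_i(x,s)=c_i\,x^{a_i}(\mathbf 1+\beta s)^{b_i}-c_i'\,x^{a_i'}(\mathbf 1+\beta s)^{b_i'} .
$$

The equation $\dot y=\beta q$ says that $\varepsilon\dot s=q$, and then $\dot z=\dot x-\alpha q=f(x)$. Thus (2) becomes

$$
\dot z=f(z+\varepsilon\alpha s),\qquad \dot s=\delta\,g(z+\varepsilon\alpha s,\,s). \tag{5}
$$

We consider (5) for all real $\varepsilon$ and $\delta$, on the open set where $z+\varepsilon\alpha s$ and $\mathbf 1+\beta s$ are positive. Its right-hand side is $C^1$ in $(z,s,\varepsilon,\delta)$. For $\varepsilon,\delta>0$, its solutions are positive solutions of (2).

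Define $\bar g(s)=\int_0^T g(p(t),s)\,dt$. By (3),

$$
\bar g_i(s)=(\mathbf 1+\beta s)^{b_i}-(\mathbf 1+\beta s)^{b_i'}=(b_i-b_i')^{\mathsf T}\beta s+O(\|s\|^2).
$$

Therefore

$$
\bar g(0)=0,\qquad D\bar g(0)=-\beta^{\mathsf T}\beta. \tag{6}
$$

This matrix is negative definite, again because $\beta$ has rank $m$.

### Step 2. The periodic orbit

Let $\Sigma\subset L$ be a small section through $p_0$, transverse to the orbit $p$. Let $P_0$ be the return map of (1) on $\Sigma$, and let $A=DP_0(p_0)$. By hypothesis, $A$ has no eigenvalue on the unit circle.

For $\varepsilon=\delta=0$, system (5) has the periodic solution $(p(t),0)$, which is transverse to $\Sigma\times\mathbb R^m$. So for $(u,s,\varepsilon,\delta)$ near $(p_0,0,0,0)$, the solution $(z_t,s_t)$ starting at $(u,s)\in\Sigma\times\mathbb R^m$ returns to this section at a time $\tau$ near $T$. Integrating the second equation of (5) shows that the return map has the form

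$$
(u,s)\longmapsto(P,\;s+\delta G),\qquad
G=\int_0^{\tau}g(z_t+\varepsilon\alpha s_t,\,s_t)\,dt .
$$

Here $\tau$, $P$ and $G$ are $C^1$ functions of $(u,s,\varepsilon,\delta)$. Two facts can be read off from (5).

- If $\varepsilon=0$, the first equation is (1). Hence $P=P_0(u)$, whatever $s$ and $\delta$ are.
- If also $\delta=0$ and $u=p_0$, then $(z_t,s_t)=(p(t),s)$ and $\tau=T$. Hence $G=\bar g(s)$.

Now consider the equations

$$
P-u=0,\qquad G=0 .
$$

By these two facts and (6), they hold at $(p_0,0,0,0)$, and their Jacobian with respect to $(u,s)$ at that point is

$$
\begin{pmatrix}A-I&0\\ *&-\beta^{\mathsf T}\beta\end{pmatrix}.
$$

This matrix is invertible. The implicit function theorem gives a solution $(u,s)$ for all $(\varepsilon,\delta)$ near $(0,0)$, depending continuously on $(\varepsilon,\delta)$ and equal to $(p_0,0)$ at $(0,0)$. This solution is a fixed point of the return map. For $\varepsilon,\delta>0$ it therefore lies on a positive periodic orbit of (2).

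### Step 3. Its multipliers

The multipliers are the eigenvalues of

$$
M(\varepsilon,\delta)=\begin{pmatrix}P_u&P_s\\ \delta G_u&I+\delta G_s\end{pmatrix},
$$

where the partial derivatives are evaluated at the fixed point. This matrix is continuous in $(\varepsilon,\delta)$.

First take $\varepsilon=0$. Then $P_s=0$, so $M(0,\delta)$ is block triangular. As $\delta\to0$, we have $P_u\to A$ and $G_s\to-\beta^{\mathsf T}\beta$. So for all small $\delta>0$:

- The block $P_u$ has no eigenvalue on the unit circle, and it has as many outside the circle as $A$ does.
- The block $I+\delta G_s$ has all its eigenvalues inside the unit circle. Indeed, the eigenvalues $\mu$ of $G_s$ tend to negative real numbers, so $|1+\delta\mu|^2=1+2\delta\operatorname{Re}\mu+\delta^2|\mu|^2<1$.

Fix such a $\delta$. By continuity of eigenvalues, for all small $\varepsilon>0$ the matrix $M(\varepsilon,\delta)$ also has no eigenvalue on the unit circle, and as many outside it as $A$. The new orbit is thus nondegenerate, and it is linearly stable if $p$ is. $\blacksquare$

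## 4. Two complements

The proof is complete. This section shows that two conveniences used in it can be dropped.

### 4.1. The rate constants need not be fitted to the orbit

*The theorem remains true if (3) is replaced by any fixed positive numbers $c_i,c_i'$.*

*Proof.* With $w=\mathbf 1+\beta s$, we now have $\bar g_i(s)=\kappa_iw^{b_i}-\kappa_i'w^{b_i'}$ for some $\kappa_i,\kappa_i'>0$. Steps 2 and 3 work unchanged around any zero $s^*$ of $\bar g$ at which $w$ is positive and $D\bar g$ has negative real eigenvalues. A classical convexity argument (compare [7]) supplies such a zero.

Since $\beta^{\mathsf T}$ is onto, there is $h$ with $(\beta^{\mathsf T}h)_i=\ln(\kappa_i/\kappa_i')$ for all $i$. On the nonnegative part of $\mathbf 1+\operatorname{im}\beta$, consider

$$
\sum_j w_j(\ln w_j-1-h_j),\qquad\text{with }0\ln0=0 .
$$

This function is continuous and tends to infinity with $\|w\|$, so it has a minimiser $w^*=\mathbf 1+\beta s^*$. The minimiser is positive, because at a point with a zero entry the one-sided derivative towards $\mathbf 1$ is $-\infty$. Hence $\beta^{\mathsf T}(\ln w^*-h)=0$, which says that

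$$
d_i:=\kappa_i(w^*)^{b_i}=\kappa_i'(w^*)^{b_i'}\qquad(i=1,\dots,m).
$$

So $\bar g(s^*)=0$ and

$$
D\bar g(s^*)=-\operatorname{diag}(d)\,\beta^{\mathsf T}\operatorname{diag}(w^*)^{-1}\beta .
$$

Conjugation by $\operatorname{diag}(d)^{1/2}$ makes this matrix symmetric and negative definite. $\blacksquare$

In particular, we may take $c_i=c_i'=1$. Then any finite set of nondegenerate positive periodic orbits in $L$ is inherited simultaneously, on one coset and with one choice of rate constants. The new orbits are distinct because their $z$-components are close to the old orbits.

For example, [1, Section 2] adds the reactions $Y\rightleftharpoons U+V$ and $U+X\rightleftharpoons2V+W$, with new species $U,V,W$. Suitable forward and backward rate constants are $(\delta\varepsilon,\ \delta/\varepsilon)$ for the first reaction and $(\delta,\ \delta/\varepsilon^2)$ for the second.

### 4.2. One parameter is enough

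*With the constants (3), the conclusion holds whenever $\varepsilon$ and $\delta$ are both small and positive. In particular, one may take $\delta=\varepsilon$.*

*Proof.* Only Step 3 used the order of the choices. Let $\sigma>0$ be the least eigenvalue of $\beta^{\mathsf T}\beta$. As $(\varepsilon,\delta)\to(0,0)$ with $\delta>0$, in the Euclidean norm,

$$
P_u=A+o(1),\quad P_s=o(1),\quad G_u=O(1),\quad \|I+\delta G_s\|\le1-\delta(\sigma+o(1)).
$$

For $\theta\in[0,1]$, let $M_\theta$ be $M$ with $P_s$ replaced by $\theta P_s$. Suppose that $M_\theta(\xi,\eta)=\lambda(\xi,\eta)$ with $|\lambda|=1$. The inverse $(\lambda I-P_u)^{-1}$ is uniformly bounded, so the first block row gives $\|\xi\|\le o(1)\|\eta\|$, uniformly in $\lambda$ and $\theta$. The second block row then gives

$$
\|\eta\|\le\big(1-\delta(\sigma+o(1))\big)\|\eta\| .
$$

For small parameters this forces $\eta=0$, and so $\xi=0$. Thus no $M_\theta$ has an eigenvalue on the unit circle. It follows that $M=M_1$ has as many eigenvalues outside the circle as the block triangular matrix $M_0$, and hence as many as $A$. $\blacksquare$

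**Scope.** The theorem asserts that suitable rate constants exist, and the ones found here differ from those in [1]. We make no claim about the fast regime studied there, or about the more general invariant sets mentioned in the closing remarks of [1].
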